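\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hf}{\operatorname{hf}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title[Floer cohomology of intersecting Dehn twists]
{Floer Cohomology of Products of Intersecting Dehn Twists in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the fixed point Floer cohomology of two families of products of
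positive and negative Dehn twists along intersecting Lagrangian spheres, in
Liouville domains and closed symplectically aspherical manifolds of any
dimension $2n\ge4$. The first family contains all tree patterns with arbitrary
signs. The second consists of the products of Penner type and is closed under
iteration.
\end{abstract}
\maketitle

\section{Introduction}

The Floer cohomology $HF^*(\phi)$ of a symplectomorphism $\phi$ of
$(M^{2n},\omega)$ comes from a complex generated by the fixed points of a
Hamiltonian perturbation of $\phi$. Its differential counts pseudo-holomorphic
cylinders twisted by $\phi$. It is a $\Z/2$-graded module over $H^*(M)$.

For surfaces, Seidel \cite{S1} computed it for products of Dehn twists along
disjoint curves, and Gautschi \cite{Ga} for algebraically finite classes.
Eftekhary \cite{Ef} let the curves intersect. If one twists once positively
along each curve of a forest $C_+$, and once negatively along each curve of a
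forest $C_-$ disjoint from $C_+$, his result is
$HF^*\cong H^*(M\setminus C_-,C_+)$. Cotton-Clay \cite{CC} then treated all
mapping classes, using the Nielsen--Thurston normal form.

No such normal form is available in higher dimensions. Pedrotti \cite{Ped}
computed $HF^*$ for twists along disjoint spheres in a large class of closed
manifolds. Jeffs, Yao and Zhao \cite{JYZ} split the complex of a power of one
twist into a local part and a Morse part, and computed the even powers in
dimension four. For intersecting spheres, Zhang \cite{Zh} constructed a long
exact sequence with a Hochschild-type term. Kim and Kwon \cite{KK} proved that
the rank grows exponentially for Penner-type maps of $A_k$-chains, and Lee
\cite{L2} studied this growth rate on plumbings in relation to the stretch
factor of an associated surface map.

In this paper we determine the groups themselves. We extend Eftekhary's formula
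to all higher dimensions, allowing spheres of opposite signs to meet and
allowing certain cycles in the intersection graph. For Penner-type words, in
which twists may be repeated at will, we find the exact correction to his
formula.

\begin{defn}\label{def:setting}
A \emph{configuration} consists of the following data. First, a symplectic
manifold $M$ of dimension $2n\ge4$ which is either a Liouville domain, or closed
with $\omega|_{\pi_2(M)}=0$. Second, parametrised Lagrangian spheres
$L_1,\dots,L_k$ in its interior, meeting transversely and without triple
points. Third, signs $\epsilon_1,\dots,\epsilon_k$. We write $\tau_i$ for the
Dehn twist along $L_i$, $C$ for the union of the spheres, and $C_\pm$ for the
union of those of sign $\pm$. Put $m_{ij}=|L_i\cap L_j|$ for $i\ne j$,
$m_{ii}=0$, and $e=\sum_{i<j}m_{ij}$.

(a) The product $T=\tau_k^{\epsilon_k}\cdots\tau_1^{\epsilon_1}$ is
\emph{acyclic} if all $m_{ij}\le1$, and
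$m_{i_1i_2}m_{i_2i_3}\cdots m_{i_li_1}=0$ whenever $i_1<\dots<i_l$ and
$l\ge3$.

(b) A word $T$ in the letters $\tau_i^{\epsilon_i}$ is \emph{of Penner type} if
spheres of equal sign are disjoint, each sphere meets some other sphere, and
each letter occurs at least once.

(c) $C$ is \emph{exact} if the Liouville form has integral zero on each loop in
$C$, or, for closed $M$, if each loop in $C$ bounds a disc of area zero in $M$.
\end{defn}

If the intersection graph is a forest, then $C$ is exact and $T$ is acyclic for
every ordering and all signs. Let $Q=(m_{ij})$, let $D_i$ be the projection
onto the $i$th coordinate of $\R^k$, and put $E_i=1+D_iQ$. For a word $T$ in the
letters $\tau_i^{\epsilon_i}$, let $A_T$ be the corresponding product of the
$E_i$. This is Penner's matrix \cite{Pen}. Expanding the product gives
\begin{equation}\label{eq:subwords}
\tr A_T=k+\sum m_{j_1j_2}m_{j_2j_3}\cdots m_{j_lj_1},
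\end{equation}
where the sum runs over the nonempty subwords $(j_1,\dots,j_l)$ of $T$, not
necessarily consecutive.

Section~\ref{sec:2} sets up a model near $C$ and constructs a function that
removes all fixed points of an acyclic product near $C$. Section~\ref{sec:3}
contains the energy estimates which separate a neighbourhood of $C$ from the
rest of $M$. In Section~\ref{sec:4} we bound the local Floer cohomology of a
Penner-type word from above and from below, and the two bounds agree. These
results are combined in Section~\ref{sec:5} to prove:

\begin{thm}\label{thm:main}
Let $T$ be a product of twists in a configuration.

\textup{(a)} If $T$ is acyclic then, with coefficients in $\Z$ or in any field,
\[
HF^*(T)\cong H^*(M\setminus C_-,\,C_+\setminus C_-)
\]
as $\Z/2$-graded $H^*(M)$-modules.

\textup{(b)} If $T$ is of Penner type and $C$ is exact then, for $\F=\Z/2$ and
for $\F=\Q$,
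\[
\dim HF^*(T;\F)=\dim H^*(M\setminus C_-,\,C_+\setminus C_-;\F)+\tr A_T-k-e .
\]
\end{thm}

The Euler characteristic of $HF^*(T)$ is the Lefschetz number of $T$, so (b)
also determines the even and odd parts. The correction term does not depend on
$M$ or on $n$. To our knowledge these are the first computations for general
tree patterns, and the first exact ranks for Penner-type maps, above dimension
two.

Several ingredients are borrowed. The strategy for (a) is that of \cite{Ef}.
The involution of a plumbing with a fixed surface appears in \cite{KS,L1} and is
applied to fixed points in \cite{KK,L2}. Penner's matrices are related to
Lagrangian Floer theory in \cite{L1,BL}. The lower bound by the trace of an
involution is due to Tonkonog \cite{To}. For Liouville domains, versions of the
decomposition in Section~\ref{sec:3} are proved in \cite[\S3]{KK} and
\cite{JYZ}; compare also the barricades of \cite{GT}. The new points in (b) are
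that the trace bound is sharp, and that this sharpness determines how the local
group is attached to the cohomology of $M$.

\section{Plumbings and Morse Functions}\label{sec:2}

\subsection*{The model near $C$}
Give $S^n\subset\R^2\times\R^{n-1}$ the round metric. The involution
$\iota=(1,-1)$ fixes an oriented great circle, whose image in $L_i$ we call
$\gamma_i$. An isotopy of the parametrisation changes $\tau_i$ by a Hamiltonian
isotopy, so we may assume that all double points on $L_i$ lie on $\gamma_i$.

At a point of $L_i\cap L_j$ take normal coordinates on both spheres, with first
axes along $\gamma_i$ and $\gamma_j$. A further isotopy changes the pairing
$\omega:TL_i\times TL_j\to\R$ by any element of $GL^+(n)$. We can therefore make
it an orthogonal matrix $U=\operatorname{diag}(b,U')$ with $U'\in O(n-1)$.
Since $n\ge2$, the sign $b=\pm1$ can be prescribed at each double point. By the
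Weinstein neighbourhood theorem, a neighbourhood of $C$ is then identified with
a neighbourhood of the zero sections in the plumbing of the $T^*L_i$, where
cotangent coordinates are glued by $(q',p')=(-Up,Uq)$.

The cotangent lifts of $\iota$ fit together to a symplectic involution, still
called $\iota$. Its fixed set is a plumbing of annuli around the $\gamma_i$. By
the choice of the signs $b$, \emph{the intersection signs of the $\gamma_i$ in
this surface may be prescribed arbitrarily}.

Let $\rho_i$ be the norm function on $T^*L_i$. With the convention
$\omega(X_H,\cdot)=-dH$, the field $X_{\rho_i}$ generates the unit speed
geodesic flow. Fix a small $\delta>0$ and a smooth $\nu:[0,\infty)\to[0,\pi]$
which equals $\pi$ near $0$ and is positive exactly on $[0,\delta)$. The twist
$\tau_i$ is the flow of $X_{\rho_i}$ for time $\nu(\rho_i)$, extended by the
antipodal map on $L_i$. It commutes with $\iota$ and restricts to a Dehn twist
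along $\gamma_i$ on the fixed surface. The tubes $\{\rho_i\le3\delta\}$ overlap
only in small \emph{boxes} around the double points. In a box,
\begin{equation}\label{eq:box}
X_{\rho_i}=(p/|p|,\,0)+O(\delta^2),\qquad X_{\rho_j}=(0,\,-q/|q|)+O(\delta^2).
\end{equation}

Let $\lambda$ be $p\,dq$ away from the double points and
$p\,dq-\frac12d(\chi(|q|)\,p\cdot q)$ near them, where $\chi$ is a
nonincreasing cutoff equal to $1$ near $0$. This is an $\iota$-invariant
primitive of $\omega$ near $C$ which vanishes on $C$. Its Liouville field $Z$
satisfies $Z\rho_i\ge\rho_i/2$. Rounding the corners of a union of tubes
therefore gives an invariant Liouville domain $P$ which retracts to $C$. Put
$Y=\partial P$ and $\Sigma=P^\iota$. Let $r$ be the Liouville coordinate with
$Y=\{r=1\}$, and put $P_a=\{r\le a\}$. We choose the sizes so that $P_5$ lies in
the model neighbourhood and the twists are supported inside $P$.

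For small $\mu$ let $X_\mu=M\setminus\bigcup_i\{\rho_i<\mu\}$. Let $Y_\pm$ be
the union of its faces $\{\rho_i=\mu\}$ with $\epsilon_i=\pm$. The Liouville
flow identifies $Y_+\cup Y_-$ with $Y$, equivariantly. By excision and
retraction,
\begin{equation}\label{eq:excision}
H^*(X_\mu,Y_+)\cong H^*(M\setminus C_-,\,C_+\setminus C_-)
\end{equation}
as $H^*(M)$-modules.

\subsection*{Floer cohomology}
Let $\phi$ be a product of the twists and their inverses. The generators are
the solutions of $\dot x=X_H$ with $x(t)=\phi(x(t+1))$. They correspond to the
fixed points of $\psi=\phi\circ\phi^1_H$, and
$(-1)^{\deg x}=\operatorname{sign}\det(1-d\psi_x)$. A \emph{trajectory} is a
solution of
\[
\partial_su+J(\partial_tu-X_H)=0,\qquad u(s,t)=\phi(u(s,t+1)),\qquad
\lim_{s\to\pm\infty}u=x_\pm .
\]
Rigid trajectories give the coefficient of $x_-$ in $dx_+$, with the usual
coherent orientations. Only the composite $\psi$ matters. So if we write down an
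autonomous $H$ which is not $\phi$-invariant, it is understood that $H$ is cut
off near the support of $\phi$ and the difference is absorbed into $\phi$.

On a Liouville domain we write $HF^*(\phi,+)$ or $HF^*(\phi,-)$ according to
whether $H$ has small positive or small negative slope at the boundary. We put
$HF^*(\phi)=HF^*(\phi,+)$, so that $HF^*(\mathrm{id})=H^*(M)$. These groups are
invariant under Hamiltonian isotopy and conjugation, and over a field
$HF^*(\phi,-)$ is dual to $HF^*(\phi^{-1},+)$; see \cite{S2,Ul}.

Suppose $M$ is a Liouville domain with primitive $\lambda_M$. Since
$H^1_c(T^*S^n)=0$, we have $\phi^*\lambda_M-\lambda_M=dS$ with $S$ supported in
the tubes. The energy of a trajectory is
\begin{equation}\label{eq:energy}
E(u)=\mathcal A(x_-)-\mathcal A(x_+),\qquad
\mathcal A(x)=-\int_0^1x^*\lambda_M+\int_0^1H\,dt-S(x(1)).
\end{equation}
A critical point of $H$ outside the tubes has action $H(x)$. If $C$ is exact, we
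add an exact form to $\lambda_M$ so that $\lambda_M=\lambda$ on $P_5$.

If $M$ is closed we do the same in the universal cover. There $\omega$ is exact,
and each twist lifts to the product of the twists along all lifts of its sphere.
If $C$ is exact, the components of $P_5$ lift homeomorphically, and the
primitive can be chosen equal to $\lambda$ on all the lifts. Every generator
used below is either a constant outside the tubes or, for exact $C$, a path in
$P$. In both cases it lifts to a generator for the lifted map, and all its lifts
have the same action. Thus \eqref{eq:energy} holds, and the action is
single-valued on each component of the twisted loop space containing such a
generator. We define $HF^*$ using these components; the others would contribute
nothing over a Novikov field either.

\subsection*{A function adapted to an acyclic product}
Choose $G:[0,\infty)\to\R$ with $G(\rho)=\rho^2+\mathrm{const}$ near $0$, with
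$G'>0$ on $(0,2\delta)$, with $G=0$ on $[2\delta,\infty)$, and with $G'$
nonincreasing on $[\frac32\delta,2\delta]$. Put
\[
h_C=\sum_i\epsilon_iG(\rho_i).
\]

\begin{prop}\label{prop:fixed}
If $T$ is acyclic and $\eta>0$ is small, the fixed point set of
$T\circ\phi^1_{\eta h_C}$ is $X_{2\delta}$.
\end{prop}

\begin{proof}
We first show that $\operatorname{Fix}(T)=X_\delta$. Let $x_0$ be fixed and put
$x_i=\tau_i^{\epsilon_i}(x_{i-1})$. Let $i_1<\dots<i_l$ be the indices with
$x_i\ne x_{i-1}$. If $l=0$ then $x_0\in X_\delta$, and $l=1$ is impossible. A
twist preserves its tube and moves only points of that tube. So $x_{i_a}$ lies
in the tubes of both $L_{i_a}$ and $L_{i_{a+1}}$, with $a$ taken modulo $l$.
Acyclicity now excludes $l\ge3$.

Suppose $l=2$, with indices $i<j$. Then $x_0$ and $x_i$ lie in the unique box of
$L_i\cap L_j$. Let $(\Delta q,\Delta p)\neq0$ be their difference. They are
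joined by a geodesic of $L_i$ of length at most $\pi$. Such a geodesic is
minimising, so it has length $O(\delta)$, and \eqref{eq:box} gives
$|\Delta p|\le\frac12|\Delta q|$. The same argument on $L_j$ gives
$|\Delta q|\le\frac12|\Delta p|$, a contradiction.

Points of $X_{2\delta}$ are clearly fixed by $T\circ\phi^1_{\eta h_C}$. Suppose
there were fixed points $z_\eta\notin X_{2\delta}$ for a sequence $\eta\to0$. A
subsequence converges to some $z\in\operatorname{Fix}(T)=X_\delta$. Follow
$z_\eta$ along the flow of $\eta h_C$, and then along the geodesic flows
defining the successive twists. This gives a closed path which shrinks to $z$.
Its velocity is always a nonnegative combination of the fields
$\epsilon_iX_{\rho_i}$ with $\rho_i(z)\le2\delta$. There are at most two such
fields, and they are independent at $z$ by \eqref{eq:box}. Hence some function
defined near $z$ has positive derivative along each of them. This function is
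nondecreasing along the path. It increases strictly at the start, because
$z_\eta\notin X_{2\delta}$. So the path cannot close up.
\end{proof}

\section{Energy Estimates}\label{sec:3}

The involution $\iota$ carries Floer data for $\phi|_P$ to other Floer data for
$\phi|_P$. Composing with continuation defines an involution $\iota^*$ of
$HF^*(\phi|_P,\pm)$. The aim of this section is the following statement, in
which $\partial:H^*(Y)\to H^{*+1}(M,P)$ is the coboundary map.

\begin{prop}\label{prop:sequences}
Suppose $C$ is exact, and let $\phi$ be any product of the twists and their
inverses. There are long exact sequences, natural in the coefficients,
\begin{gather}
HF^*(\phi|_P,-)\to HF^*(\phi|_P,+)\xrightarrow{\ \res\ }H^*(Y)
\xrightarrow{\ j\ }HF^{*+1}(\phi|_P,-),\label{eq:local}\\
H^*(M,P)\to HF^*(\phi)\to HF^*(\phi|_P,+)
\xrightarrow{\ \partial\circ\res\ }H^{*+1}(M,P),\label{eq:global}
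\end{gather}
with the same map $\res$. The map $j$ commutes with $\iota^*$.
\end{prop}

We need two lemmas. The first is a form of the reduction to Morse theory of
Floer and Salamon--Zehnder \cite{SZ}.

\begin{lem}\label{lem:morse}
Let $X'\subset M$ be a compact domain near which $\phi=\mathrm{id}$ and $J$ is
autonomous. Let $H=H_0+\kappa f$, where $H_0$ and $f$ are autonomous near $X'$,
and $f$ and $J$ range over $C^\infty$-bounded sets. Suppose that no generator of
$(\phi,H_0)$ meets the frontier of $X'$, and that $H_0$ is sufficiently
$C^2$-small on $X'$. Then there is $c>0$ with the following property. For
$\kappa<c$, each trajectory with both limits in $X'$ and energy less than $c$
lies in $X'$ and is independent of $t$. It is regular if it is regular as a
gradient line of $H$. The same holds for continuation solutions in which $f$,
and $J$ away from $X'$, depend on $s$.
\end{lem}

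\begin{proof}
Suppose that trajectories with $\kappa\to0$ and energy tending to $0$ meet the
frontier of $X'$. No bubbling can occur. After translation they subconverge to a
solution of energy zero, that is, to a generator of $(\phi,H_0)$ meeting the
frontier. This is excluded.

Next, suppose that $u_m$ are $t$-dependent solutions in $X'$, with
$E(u_m)\to0$ and $\|H_m\|_{C^2(X')}\to0$. Then $du_m\to0$ uniformly. Put
$c_m=\sup|\partial_tu_m|>0$, and translate so that $|\partial_tu_m|\ge c_m/2$
somewhere on $s=0$. A subsequence converges locally uniformly to a constant $z$.
In a chart at $z$, the functions $\xi_m=\partial_tu_m/c_m$ are bounded and have
mean zero on each circle. Differentiating Floer's equation in $t$ gives
\[
\partial_s\xi_m+J(u_m)\partial_t\xi_m+\Theta_m\xi_m=0,\qquad\Theta_m\to0 .
\]
By elliptic estimates the $\xi_m$ subconverge to a nonzero bounded holomorphic
map $\R\times S^1\to(T_zM,J)$ of mean zero. This contradicts Liouville's
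theorem.

Finally, along a $t$-independent solution the linearised operator is
$\partial_s+J_0\partial_t+\Theta(s)$ in a unitary trivialisation, with $\Theta$
small. On the nonzero Fourier modes $\partial_s+J_0\partial_t$ has an inverse of
norm at most $1/2\pi$, so the full operator is invertible there. On the zero
mode it is the linearised gradient equation. None of these arguments uses
$s$-independence of $f$.
\end{proof}

The second lemma is the integrated maximum principle \cite[Lemma~7.2]{AS},
\cite[Lemma~2.2]{CO}, with the contribution of an end retained.

\begin{lem}\label{lem:barrier}
Suppose $C$ is exact and $1<a<5$. Suppose that near $\{r=a\}$ the Hamiltonian is
a function $H(r)$, there are no generators, and $J$ is of contact type. Suppose
also that $H$ is autonomous outside $P_a$ and that the generators there are
constant. Put $c_a=H(a)-aH'(a)$, and let $u$ be a trajectory.
\begin{enumerate}
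\item If $x_-$ and $x_+$ lie in $P_a$, then $u$ lies in $P_a$.
\item If only $x_-$ lies outside $P_a$, then $H(x_-)\ge c_a$.
\item If only $x_+$ lies outside $P_a$, then $H(x_+)\le c_a$.
\end{enumerate}
\end{lem}

\begin{proof}
If $M$ is closed, work in the universal cover and replace $P_a$ by its preimage.
After moving $a$ slightly, $W=u^{-1}(M\setminus\operatorname{int}P_a)$ is a
surface with compact boundary in $\R\times S^1$. On $W$ the map $u$ is
untwisted, and its energy density is $d(u^*\lambda_M-H\,dt)$. Along
$\partial W$ we have
\[
u^*\lambda_M-H\,dt=\lambda(du-X_H\otimes dt)-c_a\,dt .
\]
The first term is nonpositive on the oriented boundary, because $J$ is of
contact type \cite{AS}. In the three cases $\int_{\partial W}dt$ equals $0$, $1$
and $-1$. By Stokes' theorem the energy of $u|_W$ is at most $0$, $H(x_-)-c_a$
and $c_a-H(x_+)$ respectively. This proves (2) and (3). In case (1) it shows
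that $W$ is empty.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sequences}]
Let $h$ be $0$ on $P$, a function of $r$ with $h'>0$ on $1<r<2$, and $1$ outside
$P_2$. We use $H=\eta h+\kappa f$, choosing first $\eta>0$ small and then
$\kappa>0$ much smaller. The function $f$ is as follows.
\begin{itemize}
\item In $P_{5/4}$ it is generic and time-dependent.
\item On $\frac54\le r\le\frac52$ it is a strictly increasing function of $r$,
with $f'>0$.
\item On $\frac52\le r\le\frac72$ it is a small Morse perturbation of
$-(r-3)^2$.
\item On $\frac72\le r\le\frac92$ it is a function of $r$ with $f'<0$.
\item Outside $P_4$ it is Morse, bounded above by its value on $\{r=4\}$, and of
positive slope at $\partial M$.
\end{itemize}
Take $J$ autonomous outside $P_{5/4}$, and $\iota$-invariant and of contact type
on $\frac54\le r\le5$. For generic $f$ the gradient flow of $H$ on
$X'=M\setminus\operatorname{int}P_{3/2}$ is Morse--Smale. Trajectories with a
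limit in $P_{5/4}$ are made regular by perturbing $J$ there.

As a group the complex is $I\oplus B\oplus O$. The three summands are spanned by
the generators in $P_{5/4}$, those near $r=3$, and those outside $P_4$. The
generators of $B\oplus O$ are critical points of $H$ with
$H=\eta+O(\kappa)$. On the other hand $c_{3/2}<\eta h(\frac32)+O(\kappa)$, and
$h(\frac32)<1$. So Lemma~\ref{lem:barrier}(3) shows that $B\oplus O$ is a
subcomplex. Generators of $O$ satisfy $H(x)\le H(4)<c_4$, so
Lemma~\ref{lem:barrier}(2) shows that $I\oplus B$ is a subcomplex. Hence $B$ is
a subcomplex too.

By Lemma~\ref{lem:barrier}(1), $I\oplus B$ is the Floer complex of $P_4$ with
negative slope, and the quotient $I$ is the Floer complex of $P_{3/2}$ with
positive slope. They compute $HF^*(\phi|_P,-)$ and $HF^*(\phi|_P,+)$.

By \eqref{eq:energy}, trajectories between generators of $B\oplus O$ have energy
$O(\kappa)$. Lemma~\ref{lem:morse} identifies $B\oplus O$ with the Morse complex
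of $H$ on $X'$. The downward gradient flow leaves $X'$ along $r=\frac32$, so
this complex computes $H^*(M,P)$. Likewise $B$ computes the cohomology of
$[\frac32,4]\times Y$ relative to its boundary, which is $H^{*-1}(Y)$. The
inclusion $B\subset B\oplus O$ induces $\partial$.

Now \eqref{eq:local} and \eqref{eq:global} are the sequences of the pairs
$B\subset I\oplus B$ and $B\oplus O\subset I\oplus B\oplus O$. Both connecting
maps are induced by the component $I\to B$ of the differential.

It remains to check equivariance, for which we work in $P_4$. The involution
carries our data to data of the same form, with $f$ replaced by $f\circ\iota$
and with $J$ changed only in $P_{5/4}$. Interpolate linearly between the two
functions. The energy identities for continuation solutions then change by
$O(\kappa)$. The application of Lemma~\ref{lem:barrier}(3) above had a margin of
order $\eta$, so the continuation map still sends $B$ to $B$. The solutions
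involved have energy $O(\kappa)$. By Lemma~\ref{lem:morse} they define the Morse
continuation map. Thus $\iota^*$ is induced by a chain map which preserves $B$
and acts on $H^*(B)=H^{*-1}(Y)$ as the geometric involution.
\end{proof}

\section{Rank Bounds}\label{sec:4}

In this section all Floer groups are taken in $P$. On any $\Z/2$-graded
rational cohomology group on which $\iota$ acts, put
\[
\sigma=(-1)^{\deg}\,\iota^*.
\]
For a word $g$ in the letters $\tau_i^{\epsilon_i}$ put $t(g)=\tr A_g-k+e$.

\begin{prop}\label{prop:rank}
Let $T$ be of Penner type. For a suitable choice of the signs $b$ in the model,
$\sigma=-1$ on $HF^*(T,\pm;\Q)$. Moreover
\[
\dim HF^*(T,\pm;\Q)=\dim HF^*(T,\pm;\Z/2)=t(T).
\]
\end{prop}

The lower bound comes from the next lemma. It is a version for Liouville domains
of a result of Tonkonog \cite{To}, and we include a direct proof.

\begin{lem}\label{lem:trace}
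For any product $\phi$ of the twists and their inverses, the trace of $\sigma$
on $HF^*(\phi,\pm;\Q)$ is the Lefschetz number of $\phi|_\Sigma$.
\end{lem}

\begin{proof}
Choose an $\iota$-invariant $H$ for which $\psi=\phi\circ\phi_H^1$ is
nondegenerate. To do so, first perturb along $\Sigma$. Then add Hamiltonians
quadratic in the normal directions at the finitely many fixed points on
$\Sigma$. Finally perturb in the region where $\iota$ acts freely.

On cochains, $\iota^*$ is the relabelling of generators by $\iota$, followed by
a continuation map in which only $J$ varies. The relabelling preserves the
action. The continuation map is the identity plus terms that strictly increase
the action. So the only nonzero diagonal entries belong to fixed points
$x\in\Sigma$, and such an entry is the sign by which $\iota$ acts on the
orientation line of $x$.

This line is the determinant line of a Cauchy--Riemann operator $D_x$ on a
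plane, asymptotic to the linearised Floer operator at $x$, and
$\ind D_x\equiv\deg x\pmod 2$. We may take $D_x=D'\oplus D''$ according to the
splitting of $T_xP$ into $T_x\Sigma$ and its symplectic complement. The
involution acts as $1$ on the first summand and as $-1$ on the second. Hence it
acts on $\det D_x$ by $(-1)^{\ind D''}$. The contribution of $x$ to the trace of
$\sigma$ is therefore
\[
(-1)^{\ind D_x+\ind D''}=(-1)^{\ind D'}
=\operatorname{sign}\det(1-d\psi|_{T_x\Sigma}).
\]
Since $\psi$ has no fixed points on $\partial\Sigma$, these signs add up to the
Lefschetz number.
\end{proof}

For the upper bound we use coefficients $\Z/2$ and write $\hf$ for total
dimension. We quote two exact triangles, valid for an exact Lagrangian sphere
$L$ in a Liouville domain. For closed exact Lagrangians $K,K'$ there is an exact
triangle
\begin{equation}\label{eq:open}
HF(L,K')\otimes HF(K,L)\to HF(K,K')\to HF(K,\tau_LK')\to
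\end{equation}
whose first map is the product \cite[Theorem~1]{S3}, \cite[\S17]{S4}. For an
exact symplectomorphism $g$ supported in the interior there is an exact triangle
\begin{equation}\label{eq:closed}
HF(\tau_Lg,+)\to HF(g,+)\to HF(gL,L)\to\ ;
\end{equation}
this is \cite[Theorem~4.2]{S2}, and a proof is given in \cite[\S6]{MW}. By
Poincar\'e duality \cite[\S12]{S4}, $\hf(K,K')$ is symmetric, and the product
$HF(L,K)\otimes HF(K,L)\to HF(K,K)$ is nonzero whenever $HF(K,L)\ne0$. Using
also $\tau_LL=L$, we obtain for either exponent
\begin{align}
\hf(K,\tau_L^{\pm1}K')&\le\hf(K,K')+\hf(K,L)\hf(L,K'),\label{eq:ineq1}\\
\hf(\tau_L^{\pm1}g,+)&\le\hf(g,+)+\hf(L,gL).\label{eq:ineq2}
\end{align}
Call $l$ a \emph{neighbour} of $i$ if $m_{il}>0$. Since $\lambda$ vanishes on
$C$, every strip between $L_i$ and $L_j$ has area zero. Thus
$\hf(L_i,L_j)=m_{ij}$ for $i\ne j$.

\begin{lem}\label{lem:lag}
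Let $g$ be a word in the letters $\tau_l^{\epsilon_l}$. Then
\[
\hf(L_j,gL_i)\le(QA_g)_{ji},
\]
except possibly when $j=i$ and $g$ contains no neighbour of $i$.
\end{lem}

\begin{proof}
If $g$ contains no neighbour of $i$, then $gL_i=L_i$ and $A_g$ fixes the $i$th
basis vector. The claim is then the equality $\hf(L_j,L_i)=m_{ji}$ for $j\ne i$.
Otherwise write $g=\tau_l^{\epsilon_l}g'$ and use induction on the length. We
have
\[
(QA_g)_{ji}=(QA_{g'})_{ji}+m_{jl}(QA_{g'})_{li}.
\]

Suppose $m_{jl}=0$. Then $\tau_l$ preserves $L_j$, so
$\hf(L_j,gL_i)=\hf(L_j,g'L_i)$. If $j=i$, then $l$ is not a neighbour of $i$, so
$g'$ contains one. Hence the induction hypothesis applies.

Suppose $m_{jl}>0$. Then \eqref{eq:ineq1} gives the claim, provided that the
induction hypothesis applies to both $\hf(L_j,g'L_i)$ and $\hf(L_l,g'L_i)$. It
can fail to apply only if $g'$ contains no neighbour of $i$. In that case $l$ is
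a neighbour of $i$, so $l\neq i$, and the only remaining case is $j=i$. Here
$g'L_i=L_i$, and we must show
$\hf(L_i,\tau_l^{\pm1}L_i)\le m_{il}^2$. The left side is the same for both
exponents, by symmetry of $\hf$. In \eqref{eq:open} with $K=K'=L_i$ and $L=L_l$,
the first two groups have dimensions $m_{il}^2$ and $2$, and the map between
them is nonzero. So the third group has dimension at most $m_{il}^2+2-2$.
\end{proof}

The next lemma uses Theorem~\ref{thm:main}(a) for disjoint spheres. The proof of
that statement in Section~\ref{sec:5} does not depend on the present section.

\begin{lem}\label{lem:upper}
If $T$ is of Penner type, then $\hf(T,\pm)\le t(T)$.
\end{lem}

\begin{proof}
Let $g_0$ be the product of the positive twists, each taken once. These twists
commute, so $g_0$ is a subword of $T$. By Theorem~\ref{thm:main}(a),
$HF^*(g_0,+)=H^*(P,C_+)=H^*(C,C_+)$. A negative sphere carrying $d\ge1$ double
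points contributes the cohomology of $S^n$ relative to $d$ points, which has
dimension $d$. Hence $\hf(g_0,+)=e$. By \eqref{eq:subwords}, $\tr A_{g_0}=k$,
and so $\hf(g_0,+)=t(g_0)$.

We now build $T$ from $g_0$ by inserting one letter at a time. First insert one
occurrence of each negative letter, and then all the remaining letters. Whenever
a letter $\tau_l^{\epsilon_l}$ is inserted, the current word already contains a
neighbour of $l$. Both $\hf$ and $t$ are invariant under cyclic permutation of a
word, so we may suppose the step is $g\mapsto\tau_l^{\epsilon_l}g$. By
\eqref{eq:ineq2} and Lemma~\ref{lem:lag}, $\hf(\,\cdot\,,+)$ increases by at
most $(QA_g)_{ll}$. This number equals $\tr(E_lA_g)-\tr A_g$, which is the
increase of $t$. Thus $\hf(T,+)\le t(T)$.

Finally $\hf(T,-)=\hf(T^{-1},+)$. The word $T^{-1}$ is of Penner type for the
opposite signs. By \eqref{eq:subwords}, reversing a word does not change the
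trace of its matrix.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
On $H_1(\Sigma)$ the twist $\tau_i$ acts by
$x\mapsto x+c\,(\gamma_i\cdot x)\gamma_i$, for a universal sign $c$.
Intersecting spheres have opposite signs, so we can choose the signs $b$ to make
$\gamma_i\cdot\gamma_j=c\,\epsilon_im_{ij}$ for all $i,j$. The classes
$\gamma_i$ are independent in $H_1(\Sigma;\Q)$, and $\tau_i^{\epsilon_i}$ acts
on their span by $E_i$. It acts trivially on the quotient by this span and on
$H_0(\Sigma)$. The surface $\Sigma$ retracts to a graph with $e$ vertices and
$2e$ edges. So the Lefschetz number of $T|_\Sigma$ is
\[
\chi(\Sigma)-(\tr A_T-k)=-t(T).
\]
Since $\sigma$ is an involution, Lemma~\ref{lem:trace}, the universal
coefficient theorem and Lemma~\ref{lem:upper} give
\[
t(T)=-\tr\sigma\le\dim HF^*(T,\pm;\Q)\le\dim HF^*(T,\pm;\Z/2)\le t(T).
\]
Equality holds throughout, which forces $\sigma=-1$.
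\end{proof}

\section{Proof of the Main Theorem}\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Put $X'=X_{3\delta/2}$. Choose $J$ autonomous near $X'$ and standard in the
coordinates $(q,p)$ of each box there. Take $H=\eta h_C+\kappa f$, with $\eta$
small and $\kappa$ much smaller. Here $f$ vanishes near the tubes
$\{\rho_i\le\frac32\delta\}$, has positive slope at $\partial M$, and is generic
near $X_{2\delta}$, so that $H$ is Morse--Smale on $X'$.

By Proposition~\ref{prop:fixed} and compactness, the generators lie arbitrarily
close to $X_{2\delta}$ when $\kappa$ is small. There $T$ is the identity and $H$
is $C^2$-small. So the generators are exactly the critical points of $H$ in
$X'$. Since $h_C=0$ on $X_{2\delta}$, their actions tend to $0$ with $\kappa$.
By \eqref{eq:energy}, so do the energies of all trajectories, of every index.
Proposition~\ref{prop:fixed} also supplies the hypothesis of
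Lemma~\ref{lem:morse} on the frontier of $X'$. Hence all trajectories are
regular gradient lines of $H$ in $X'$, and the Floer complex is the Morse
complex of $H|_{X'}$.

On the face $\{\rho_i=\frac32\delta\}$ we have
\[
d\rho_i(\nabla h_C)=\epsilon_iG'(\tfrac32\delta)|\nabla\rho_i|^2
+\epsilon_jG'(\rho_j)\langle\nabla\rho_i,\nabla\rho_j\rangle ,
\]
where the second term occurs only in a box. In a box
$0\le G'(\rho_j)\le G'(\frac32\delta)$, and by \eqref{eq:box} the two gradients
are nearly orthonormal. So the expression has the sign $\epsilon_i$. The
downward gradient flow therefore leaves $X'$ through the positive faces, and
enters through the negative faces and $\partial M$. Thus $(X',Y_+)$ is an index
pair, and the Morse complex computes $H^*(X',Y_+)$ \cite{Sa}.

The action of $H^*(M)$ counts trajectories with $u(0,0)$ on a stable manifold of
an auxiliary Morse function. All trajectories are gradient lines, so this count
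is the Morse-theoretic cup product. Now apply \eqref{eq:excision}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Use the model of Proposition~\ref{prop:rank}. For a coefficient ring $R$ put
\begin{align*}
K(R)&=\operatorname{im}\big(\res:HF^*(T|_P,+;R)\to H^*(Y;R)\big),\\
K_0(R)&=\operatorname{im}\big(H^*(Y,Y_+;R)\to H^*(Y;R)\big).
\end{align*}
The main point is that $K(\F)=K_0(\F)$. Let $V\subset H^*(Y;\Q)$ be the
$(-1)$-eigenspace of $\sigma$. On the cohomology of a compact $\iota$-space, the
trace of $\sigma$ is the Euler characteristic of the fixed set. The fixed set in
$Y$ is $\partial\Sigma$, a union of circles. So
$\dim V=\frac12\dim H^*(Y;\Q)$.

\smallskip\noindent\emph{Step 1: $K_0(\Q)=V$.}
The face of a sphere with $d\ge1$ double points is its unit cosphere bundle over
the complement of $d$ balls. This bundle is trivial, so the face is homotopy
equivalent to the product of $S^{n-1}$ with a wedge of $d-1$ copies of
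$S^{n-1}$. Faces of equal sign are disjoint. Hence $H^*(Y_+;\Z)$ and
$H^*(Y_-;\Z)$ are free of rank $2e$. By excision and Lefschetz duality, so is
$H^*(Y,Y_+;\Z)$.

The fixed set in $Y_+$ consists of $2e$ arcs. So $\sigma$ has trace $2e$ on
$H^*(Y_+;\Q)$ and trace $-2e$ on $H^*(Y,Y_+;\Q)$. It is therefore $+1$ on the
first group and $-1$ on the second. The exact sequence of the pair gives
$K_0(\Q)=V$.

\smallskip\noindent\emph{Step 2: $K(\Q)=V$.}
The map $j$ in \eqref{eq:local} commutes with $\iota^*$ and has odd degree, so
it anticommutes with $\sigma$. It thus maps $V$ into the $(+1)$-eigenspace of
$\sigma$ on $HF^*(T|_P,-;\Q)$. That eigenspace is zero by
Proposition~\ref{prop:rank}, so $V\subset\ker j=K(\Q)$. The two Floer groups in
\eqref{eq:local} have the same dimension. By exactness $\res$ and $j$ have the
same rank, and so $\dim K(\Q)=\frac12\dim H^*(Y;\Q)=\dim V$.

\smallskip\noindent\emph{Step 3: $K(\Z/2)=K_0(\Z/2)$.}
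Let $R=\Z_{(2)}$ be the localisation of $\Z$ at $2$. By
Proposition~\ref{prop:rank} and the universal coefficient theorem, the modules
$HF^*(T|_P,\pm;R)$ are free, and they surject onto the groups with coefficients
$\Z/2$. The quotient $H^*(Y;R)/K(R)$ embeds in $HF^*(T|_P,-;R)$, so it is
torsion-free. Hence $K(R)$ is the full preimage of $K(\Q)=V$ in $H^*(Y;R)$.
Moreover $K(\Z/2)$ is the image of $K(R)$ under reduction modulo $2$. The same
two statements hold for $K_0$, because $H^*(Y_+;R)$ and $H^*(Y,Y_+;R)$ are free.
The claim follows.

\smallskip\noindent\emph{Step 4: the count.}
Use coefficients $\F$, and put $X=M\setminus\operatorname{int}P$. The sequence
\eqref{eq:global} and Proposition~\ref{prop:rank} give
\[
\dim HF^*(T)=\dim H^*(M,P)+t(T)-2\dim\partial K(\F).
\]
The sequence of the triple $(X,Y,Y_+)$ gives
\[
\dim H^*(X,Y_+)=\dim H^*(M,P)+2e-2\dim\partial K_0(\F).
\]
The difference is $t(T)-2e=\tr A_T-k-e$, and \eqref{eq:excision} completes the
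proof.
\end{proof}

Powers of a Penner-type word are again of Penner type, so we obtain:

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:main}\textup{(b)}, the integer
$c=\dim HF^*(T^d;\F)-\tr A_T^d$ is independent of $d\ge1$. Consequently
\[
\exp\sum_{d\ge1}\dim HF^*(T^d;\F)\,\frac{z^d}{d}
=\frac1{(1-z)^{c}\det(1-zA_T)} .
\]
\end{cor}

In particular the exponential growth rate is the spectral radius of $A_T$. For
growth rates see also \cite{KK,L2}.

\begin{example}
Let $L_1$ and $L_2$ meet in one point, and let $T=\tau_1^a\tau_2^{-b}$ with
$a,b\ge1$. Then $\tr A_T=2+ab$, so
\[
\dim HF^*(T)=\dim H^*(M\setminus L_2,\,L_1\setminus L_2)+ab-1 .
\]
If $M$ is the plumbing itself, this is $ab+1$. In the plumbing, the powers of
$\tau_1\tau_2^{-1}$ have ranks $2,6,17,46,\dots$, in every dimension $2n\ge4$.
\end{example}

\begin{example}
Let $L_1,\dots,L_4$ be exact and form a square, with $L_i$ meeting $L_{i\pm1}$
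once and with alternating signs. After relabelling, the product
$\tau_4^{-1}\tau_2^{-1}\tau_3\tau_1$ is acyclic, so part (a) applies although
the graph is not a forest. For $\tau_4^{-1}\tau_3\tau_2^{-1}\tau_1$, formula
\eqref{eq:subwords} gives $\tr A_T=9$, and by part (b) the rank is larger by
one. So the condition on cycles in part (a) cannot be dropped.
\end{example}

\begin{remark}
The formula in (b) agrees with a known computation on closed surfaces. Let the
curves cut a surface of genus $g$ into discs with more than two sides. Let $T$
be the product of the squares of all positive letters, followed by the squares
of all negative letters. The relative cohomology has dimension $e+2g-2$, and
$\tr A_T=k+4\sum_{i<j}m_{ij}^2$. The formula then reads
$4\sum_{i<j}m_{ij}^2+2g-2$, which is the rank found by Cotton-Clay
\cite[\S1.1]{CC}.
\end{remark}

\begin{remark}
We have not determined the module structure in case (b). Closed manifolds
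containing spheres of nonzero area are not treated, so part (a) does not contain
the theorem of \cite{Ped}. For words outside our two families, such as the
higher powers of a positive tree product, Proposition~\ref{prop:sequences} and
Lemma~\ref{lem:trace} give only a lower bound for the rank.
\end{remark}

\begin{thebibliography}{JYZ}
\bibitem[AS]{AS} M.~Abouzaid and P.~Seidel, \emph{An open string analogue of
Viterbo functoriality}, Geom. Topol. 14 (2010).
\bibitem[BL]{BL} H.~Bae and S.~Lee, \emph{Pseudo-Anosov autoequivalences arising
from symplectic topology and their hyperbolic actions on stability conditions},
preprint.
\bibitem[CO]{CO} K.~Cieliebak and A.~Oancea, \emph{Symplectic homology and the
Eilenberg--Steenrod axioms}, Algebr. Geom. Topol. 18 (2018).
\bibitem[CC]{CC} A.~Cotton-Clay, \emph{Symplectic Floer homology of
area-preserving surface diffeomorphisms}, Geom. Topol. 13 (2009).
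\bibitem[Ef]{Ef} E.~Eftekhary, \emph{Floer cohomology of certain pseudo-Anosov
maps}, arXiv preprint (2002); J. Symplectic Geom. 2 (2004).
\bibitem[GT]{GT} Y.~Ganor and S.~Tanny, \emph{Floer theory of disjointly
supported Hamiltonians on symplectically aspherical manifolds}, Algebr. Geom.
Topol. 23 (2023).
\bibitem[Ga]{Ga} R.~Gautschi, \emph{Floer homology of algebraically finite
mapping classes}, J. Symplectic Geom. 1 (2003).
\bibitem[JYZ]{JYZ} M.~Jeffs, Y.~Yao and Z.~Zhao, \emph{Fixed point Floer
cohomology of Dehn twists I: splitting formulas}, arXiv:2607.09981.
\bibitem[KS]{KS} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and
braid group actions}, J. Amer. Math. Soc. 15 (2002).
\bibitem[KK]{KK} J.~Kim and M.~Kwon, \emph{Floer-theoretic entropy of exact
symplectomorphisms}, arXiv:2608.21780.
\bibitem[L1]{L1} S.~Lee, \emph{Towards a higher-dimensional construction of
stable/unstable Lagrangian laminations}, arXiv:1903.09472.
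\bibitem[L2]{L2} S.~Lee, \emph{Categorical and Floer-theoretic entropies:
comparison and counting conjugacy classes in symplectic mapping class groups},
arXiv:2611.04161.
\bibitem[MW]{MW} C.~Y.~Mak and W.~Wu, \emph{Dehn twist exact sequences through
Lagrangian cobordism}, Compos. Math. 154 (2018).
\bibitem[Ped]{Ped} R.~Pedrotti, \emph{Fixed point Floer cohomology of disjoint
Dehn twists on a $w^+$-monotone manifold with rational symplectic form},
arXiv:2203.05979.
\bibitem[Pen]{Pen} R.~Penner, \emph{A construction of pseudo-Anosov
homeomorphisms}, Trans. Amer. Math. Soc. 310 (1988).
\bibitem[Sa]{Sa} D.~Salamon, \emph{Morse theory, the Conley index and Floer
homology}, Bull. London Math. Soc. 22 (1990).
\bibitem[SZ]{SZ} D.~Salamon and E.~Zehnder, \emph{Morse theory for periodic
solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math.
45 (1992).
\bibitem[S1]{S1} P.~Seidel, \emph{The symplectic Floer homology of a Dehn
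twist}, Math. Res. Lett. 3 (1996).
\bibitem[S2]{S2} P.~Seidel, \emph{More about vanishing cycles and mutation}, in
Symplectic Geometry and Mirror Symmetry, World Scientific (2001).
\bibitem[S3]{S3} P.~Seidel, \emph{A long exact sequence for symplectic Floer
cohomology}, Topology 42 (2003).
\bibitem[S4]{S4} P.~Seidel, \emph{Fukaya Categories and Picard--Lefschetz
Theory}, European Mathematical Society (2008).
\bibitem[To]{To} D.~Tonkonog, \emph{Commuting symplectomorphisms and Dehn twists
in divisors}, Geom. Topol. 19 (2015).
\bibitem[Ul]{Ul} I.~Uljarevi\'c, \emph{Floer homology of automorphisms of
Liouville domains}, J. Symplectic Geom. 15 (2017).
\bibitem[Zh]{Zh} S.~Zhang, \emph{A long exact sequence on the composition of
Dehn twists}, arXiv:2311.14192.
\end{thebibliography}
\end{document}
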